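# Terminal densities and kissing numbers of multi-shell pair correlation functions in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonnegativity of the pair correlation function and of the structure factor limits the density of a sphere packing in $\mathbb R^d$. Scardicchio, Stillinger and Torquato found that test functions made of a step and one or two delta-function shells all have terminal density $2^{-(0.77865\ldots+o(1))d}$, and conjectured the same for any finite number of shells. The optimal exponent over all test functions is now known to be $0.60440\ldots$, but the best explicit family reaches only $0.62255\ldots$. We construct an explicit family that attains the optimal exponent, with average kissing number at least $2^{(0.39559\ldots-o(1))d}$. We also prove the conjecture in a sharp form: with $m$ shells at arbitrary radii, the exponent $0.77865\ldots$ persists if and only if $m=o(d)$. Finally, for correlations confined to a layer of width $O(1/d)$, we determine the optimal density up to a power of $d$, away from a discrete set of critical widths.

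## I. Introduction

A sphere packing in $\mathbb R^d$ is an arrangement of equal balls with disjoint interiors. Its density $\phi$ is the fraction of space that the balls fill, and $\phi_{\max}$ denotes the supremum over all packings. Minkowski's lower bound on $\phi_{\max}$ is of order $2^{-d}$. Klartag [4] gained a factor of order $d^2$, and there has been further progress since [5], but no exponential improvement is known.

In the other direction, Cohn and Elkies [3] bounded $\phi_{\max}$ by the value $\phi_{CE}\le1$ of a linear program. Its asymptotic behavior,

$$\phi_{CE}=(e/2\pi)^{d/2+o(d)}=2^{-(0.60440\ldots+o(1))d},\tag{1}$$

was conjectured in Ref. [6] and proved in Ref. [7].

Torquato and Stillinger [2] studied the dual program. There one maximizes $\phi$ for a "test" pair correlation function $g_2\ge0$, subject to nonnegativity of the structure factor. For a step, a gap and one delta function they found the terminal density

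$$\log_2\phi_*=-(0.77865\ldots)\,d+(2.12497\ldots)\,d^{1/3}+O(\ln d).\tag{2}$$

Scardicchio, Stillinger and Torquato [1] obtained the same two terms without the gap. With a second delta function they found the same exponent and a fitted second coefficient consistent with (2). They conjectured that no finite number of delta functions changes the exponent.

The closest later work is by Vanoni, Guo and Torquato [9]. They found the exponent of (2) again for several near-contact families with a fixed number of features. They then used Gauss–Radau quadrature to build an explicit test function with $\lfloor(d-1)/4\rfloor$ shells and exponent $0.62255\ldots$. They also deduced from (1), by duality and approximation, that test functions with the optimal exponent exist. As they point out, that argument supplies no comparable closed-form family.

Can test functions with the optimal exponent be written down, and how many shells does it take to move the exponent at all? In this paper we answer both questions. The exponent in (1) is not new and cannot be exceeded. What is new is an explicit family that attains it, together with the dependence of the terminal density on the number of shells and on their range. Our proofs do not use (1).

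All of our results are unconditional statements about the linear program. We do not claim that the test functions are realized by packings, as the conjecture of Ref. [2] would predict. Indeed, Zubrilina [8] has recently shown that $\phi_{\max}$ is exponentially smaller than $\phi_{CE}$.

## II. Preliminaries and Optimization Procedure

The spheres have unit diameter and number density $\rho$. We write

$$D=d/2,\qquad \nu=D-1,\qquad \eta=2^d\phi,\qquad \Omega_\mu(y)=\Gamma(\mu+1)(2/y)^\mu J_\mu(y).$$

The dimension is always large, and $c,C$ are positive constants that may change from line to line. They are absolute unless we say otherwise. The symbol $(z)_n$ is the rising factorial, and $\vartheta$ is the operator $r\partial_r$ (or $y\partial_y$).

Our test functions have the form

$$g_2(r)=\Theta(r-R)+\frac{\sigma(r)}{\rho s_1(r)},\tag{3}$$

where $R\ge1$, $s_1(r)$ is the area of a sphere of radius $r$, and $\sigma$ is a nonnegative measure with compact support in $[1,\infty)$. We say that $g_2$ has *$m$ shells* if $\sigma=\sum_{i=1}^mZ_i\delta(r-r_i)$. The shells may lie on either side of the step, and the weight at $r=1$ is the average kissing number. We say that $g_2$ has *range* $R'$ if $g_2=1$ for $r>R'$.

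The structure factor is $S=1+H$, where

$$H(k)=L[\Omega_\nu(k\,\cdot)]=\int\Omega_\nu(kr)\,d\sigma-\eta R^d\,\Omega_{\nu+1}(kR),\qquad L[f]=\int f\,d\sigma-\eta\int_0^Rf\,d(r^d).\tag{4}$$

The test function is *admissible* at density $\phi$ if $S(k)\ge0$ for all $k$. The largest such density is the terminal density, and by weak duality it is at most $\phi_{CE}$ [2]. We let $\phi_m$ be the supremum of the terminal density over all test functions with $m$ shells.

We use the following facts about Bessel functions of large order $\mu$ [10]. One has $|J_\mu|\le1$ on the positive axis and $|J_\mu(z)|\le2e^{|\operatorname{Im}z|}$ for $\operatorname{Re}z>0$. Both $J_\mu$ and $J_\mu'$ are positive on $(0,\mu]$, with $J_\mu(\mu)\asymp\mu^{-1/3}$ and $J'_\mu(\mu)\asymp\mu^{-2/3}$. Since $(y^2-\mu^2)J_\mu^2+y^2J_\mu'^2$ is increasing,

$$J_\mu(y)^2+J_\mu'(y)^2\ge c/y^2\qquad(y\ge\mu).\tag{5}$$

Let $-a_l$ be the $l$th zero of the Airy function, so that $a_l\asymp l^{2/3}$. The zeros of $J_\mu$ satisfy [11]

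$$0<j_{\mu,l}-\mu-a_l(\mu/2)^{1/3}<\tfrac3{20}a_l^2(2/\mu)^{1/3}.\tag{6}$$

We abbreviate $j_l=j_{\nu,l}$ and $j_0=0$. The function $w(y)=yJ_\nu'(y)/J_\nu(y)$ decreases between its poles. Bessel's equation gives $\vartheta w=\nu^2-y^2-w^2$, and hence

$$\vartheta(1/w)\ge1\qquad(y\ge\nu,\ w\ne0).\tag{7}$$

The natural scale of density attached to a wavenumber $K$ is

$$\Psi(K)=\frac{(K/8)^{D}}{\Gamma(D+1)},\qquad \ln\Psi(K)=D\ln\frac e8+D\ln\frac KD+O(\ln d).\tag{8}$$

Note that $\frac12\log_2(8/e)=0.77865\ldots$.

We also need the Markov–Krein theorem [12, Ch. II]. Suppose a linear functional on a Chebyshev space over a compact interval is positive on every nonzero nonnegative element. If the space has dimension $2n$, the functional is a positive combination of evaluations at $n$ interior points. If the dimension is $2n-1$, it is a positive combination of evaluations at $n-1$ interior points and the right endpoint.

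In the following sections we establish three results.

**(A) An explicit family.** Let $W_p=\prod_{j=1}^p4j^2/(4j^2-1)$ be the partial Wallis product. For every integer $1\le p\le d$, the test function defined by (12) and (13) below has $p\lfloor d/4\rfloor$ shells and terminal density

$$\phi_*\ge\theta_p^{\,d/2}\,e^{-Cd^{1/3}\ln d},\qquad\theta_p=\frac1{4W_p}\Big(1+\frac1{2p}\Big)^{2p}=\frac e{2\pi}\big(1+O(p^{-2})\big).\tag{9}$$

Its average kissing number exceeds $2^d\phi_*$.

**(B) Thin layers.** Let $\ell_n$ be the largest zero of the Laguerre polynomial $L_n^{(1)}$, with $\ell_0=0$. Fix $X$ with $2\ell_{n-1}<X<2\ell_n$. The supremum of the terminal density over all test functions of range $1+X/d$ satisfies

$$\ln\phi_*=D\ln(e/8)+a_n(d/4)^{1/3}+O_X(\ln d).\tag{10}$$

Among those with $m$ shells, the same formula holds with $a_{\min(m,n)}$ in place of $a_n$.

**(C) Arbitrary radii.** For $1\le m\le d$,

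$$c\,m^{2/3}d^{1/3}\le\ln\phi_m-D\ln(e/8)\le C\,m^{2/3}d^{1/3}.\tag{11}$$

## III. Step Plus Many Delta Functions

As in Ref. [9], we place the shells at the nodes of a Gaussian-type quadrature. The new ingredient is that our rule is exact on $p$ separated blocks of powers of $r$, spaced so that a certain product telescopes.

Put $q=2\lfloor d/4\rfloor$, $m=pq/2$ and

$$\Lambda=\{(2j-1)D+n:\ 1\le j\le p,\ 0\le n<q\}\subset[D,pd).$$

This set has $2m$ elements. We define nodes $x_1>\dots>x_m>0$ and weights $\tau_i>0$ by

$$\sum_{i=1}^m\tau_ie^{-\lambda x_i}=\frac1\lambda\qquad(\lambda\in\Lambda),\tag{12}$$

and choose the test function (3) with

$$R=e^{x_1/2},\qquad r_i=Re^{-x_i/2},\qquad Z_i=\eta D\,\tau_ir_i^{\,d}.\tag{13}$$

Thus $r_1=1$, and $L$ annihilates $r^{2jd+2n}$ for $0\le j<p$ and $0\le n<q$.

We first show that the rule exists and bound $R$, using a contour argument of the kind Newman [13] applied to Müntz polynomials. Let

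$$B(s)=\prod_{\lambda\in\Lambda}\frac{\lambda-s}{\lambda+s},\qquad f(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{-\lambda x},\qquad\|f\|=\int_0^\infty|f|\,dx,$$

and let $\hat f(s)=\sum c_\lambda/(s+\lambda)$ be the Laplace transform. The quotient $\hat f/B$ has no poles in $\operatorname{Re}s\le0$, vanishes at infinity, and has modulus at most $\|f\|$ on the imaginary axis. Hence $|\hat f|\le\|f\|\,|B|$ in the left half-plane.

Take $\epsilon=d^{2/3}$. The factor of $B$ indexed by $\lambda$ exceeds $(\lambda+\epsilon)/(\lambda-\epsilon)$ in modulus only inside the circle with diameter $[-\lambda^2/\epsilon,-\epsilon]$. Therefore $|B|\le B(-\epsilon)$ on the circle with diameter $[-(pd)^2/\epsilon,-\epsilon]$, which encloses every pole of $\hat f$. Integrating $\hat f(s)e^{sx}$ around this circle gives

$$|f(x)|\le\frac{(pd)^2}{2\epsilon}B(-\epsilon)\,e^{-\epsilon x}\|f\|\qquad(x\ge0).$$

For $f\ne0$ it follows that

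$$\int_X^\infty|f|\,dx<\tfrac12\|f\|,\qquad X=\epsilon^{-1}\ln\big[(pd)^2B(-\epsilon)\big].\tag{14}$$

So $\int_0^\infty f\,dx>0$ whenever $f\neq0$ is nonnegative on $[0,X]$. Real exponentials form a Chebyshev system, and the Markov–Krein theorem gives a solution of (12) with $x_1<X$. It is unique, because a nonzero sum of at most $2m$ exponentials in $\lambda$ cannot have $2m$ real zeros.

To estimate $X$, we use $\ln B(-\epsilon)\le2\epsilon\sum\lambda^{-1}+\epsilon^3\sum\lambda^{-3}$. Comparison with integrals gives

$$\sum\lambda^{-1}\le\sum_{j=1}^p\ln\frac{2j}{2j-1}+\frac1D,\qquad\sum\lambda^{-3}\le\frac C{d^2}.$$

Since $\prod_{j\le p}\big(2j/(2j-1)\big)^2=(2p+1)W_p$, we obtain

$$R^2\le(2p+1)\,W_p\,e^{Cd^{-2/3}\ln d}.\tag{15}$$

We now turn to the structure factor. As in the proof of (1) in Ref. [7], we work with Mellin transforms and the maximum principle. For $\operatorname{Re}z<D$,

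$$L[r^{-2z}]=\eta DR^{d-2z}\,G(D-z),\qquad G(s)=\sum_i\tau_ie^{-sx_i}-\frac1s .$$

The exponential polynomial $sG(s)$ has at most $2m$ real zeros, so its real zeros are exactly the points of $\Lambda$. It equals $-1$ at $s=0$. Hence $G(1)<0$, which gives $\sum\tau_i\le e^{x_1}=R^2$.

It follows that $sG(s)/(s+1)$ is bounded by $2R^2$ in the right half-plane. It also vanishes on $\Lambda$. Dividing by $B$ and applying the maximum principle, we find

$$|G(s)|\le4R^2|B(s)|\qquad(\operatorname{Re}s\ge0,\ |s|\ge1).\tag{16}$$

Next we apply $L$ to the absolutely convergent Mellin–Barnes integral

$$\Omega_\nu(kr)=\frac1{2\pi i}\int_{\operatorname{Re}z=1}\frac{\Gamma(z)\Gamma(D)}{\Gamma(D-z)}\Big(\frac{kr}2\Big)^{-2z}dz.$$

Because $G(D)=0$, the pole at $z=0$ cancels, and the contour can be moved to the imaginary axis. This gives a bound independent of $k$:

$$|H(k)|\le\frac{\eta DR^d}{2\pi}\int_{-\infty}^\infty\left|\frac{\Gamma(iy)\Gamma(D)}{\Gamma(D+iy)}\right||G(D+iy)|\,dy.\tag{17}$$

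On this line the blocks of $\Lambda$ telescope:

$$|B(D+iy)|=\prod_{j=1}^p\frac{|((j-1)d+iy)_q|}{|(jd+iy)_q|}=\frac{|(iy)_q|}{|(pd+iy)_q|}.\tag{18}$$

Now $\Gamma(iy)(iy)_q=\Gamma(q+iy)$. Since $q\le D$, the beta integral gives $|\Gamma(q+iy)/\Gamma(D+iy)|\le\Gamma(q)/\Gamma(D)$. Moreover, $|(pd+iy)_q|\ge(pd)_q\,[1+y^2/(pd+1)^2]$. Inserting these bounds in (16)–(18), we get

$$|H(k)|\le\eta\,d\,(pd+1)\,R^{d+2}\,\frac{\Gamma(q)}{(pd)_q}.$$

Consequently $0\le S(k)\le2$ for every $k$ at the density

$$\phi=\frac{(pd)_q}{2^d\,R^{d+2}\,d\,(pd+1)\,\Gamma(q)}.\tag{19}$$

By Stirling's formula, $(pd)_q/\Gamma(q)\ge d^{-C}\big[(2p+1)^{2p+1}/(2p)^{2p}\big]^{D}$. Together with (15), this proves the inequality in (9). The expansion of $\theta_p$ follows from

$$2p\ln\Big(1+\frac1{2p}\Big)=1-\frac1{4p}+O(p^{-2}),\qquad\ln W_p=\ln\frac\pi2-\frac1{4p}+O(p^{-2}).$$

To bound the kissing number, consider $N(r)=\sum_{r_i\le r}Z_i-\eta r^d$. Exactness for constants gives $N(R)=0$. Integration by parts then shows that $N$ is orthogonal on $(0,R)$ to $2m-1$ distinct powers of $r$, so it changes sign at least $2m-1$ times. But $N$ is negative before the first shell, positive after the last, and decreasing between shells. It must therefore change sign at every jump. In particular $Z_1>\eta=2^d\phi$, which completes the proof of (A).

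Table I lists the resulting exponents. The case $p=1$ reproduces the exponent of the explicit family of Ref. [9], and $p=2$ already improves on it exponentially. Any $p\to\infty$ attains the optimal exponent, with $Z_1\ge(2e/\pi)^{d/2-o(d)}$. For example, $p=\lceil d^{1/3}\rceil$ gives $\phi_*\ge(e/2\pi)^{d/2}e^{-Cd^{1/3}\ln d}$.

**Table I.** Exponents $\gamma$ in $\phi_*\ge2^{-(\gamma+o(1))d}$, rounded to four places.

| Test function | Shells | $2^{-2\gamma}$ | $\gamma$ |
|---|---|---|---|
| Refs. [1, 2] | 1 or 2 | $e/8$ | 0.7787 |
| Ref. [9], or $p=1$ | $\sim d/4$ | $27/64$ | 0.6226 |
| $p=2$ | $\sim d/2$ | $28125/65536$ | 0.6102 |
| $p=3$ | $\sim3d/4$ | $(175/1024)(7/6)^6$ | 0.6072 |
| $p\to\infty$ | $\sim pd/4$ | $e/2\pi$ | 0.6044 |

## IV. Step Plus a Thin Layer

In the one-shell problem of Ref. [1], the terminal density is set by the first zero of $J_\nu$. Here we construct a layer of width $O(n/d)$ that postpones this obstruction to the $n$th zero. It will supply the lower bounds in both (B) and (C).

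The construction has two positive parameters $\alpha$ and $\beta$, and we use it in two cases:

- **(i)** $\alpha=1/8$, $\beta=1/4$ and $1\le n\le cd$.
- **(ii)** $n,\alpha,\beta$ are fixed and $\alpha+\beta<1/2$. In this case constants may depend on them.

Put $\nu'=\nu+\beta d$ and $v=(\vartheta+\nu')\Omega_\nu=(w+\beta d)\,\Omega_\nu$. The function $v$ has exactly one zero $\kappa_l$ in each interval $(j_{l-1},j_l]$, and that zero is simple. We have $\kappa_1>\nu$, and (7) gives $j_le^{-1/(\beta d)}\le\kappa_l<j_l$. Therefore

$$u(y)=v(y)\prod_{l<n}\Big(1-\frac{y^2}{\kappa_l^2}\Big)\ge0\qquad(0\le y\le\kappa_n).\tag{20}$$

Write the product as $\sum_ib_iy^{2i}$. Bessel's equation reads $y^2\Omega_\nu=-\vartheta(\vartheta+2\nu)\Omega_\nu$, and $y^2\vartheta=(\vartheta-2)y^2$. Hence $u=M(\vartheta)\Omega_\nu$, where

$$M(s)=(s+\nu')\sum_{i<n}b_i(-4)^i\Big(-\frac s2\Big)_i\Big(-\frac s2-\nu\Big)_i\Big(1-\frac{2i}{s+\nu'}\Big).\tag{21}$$

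This is a real polynomial of degree $2n-1$ with positive leading coefficient. We claim that

$$M(s)\ne0\qquad\text{for }|s|\ge(1-\alpha)d.\tag{22}$$

In case (ii) this holds because $M(ds)/d\to(s+\frac12+\beta)(1+2s)^{2n-2}$ as $d\to\infty$.

In case (i) we use Szegő's composition theorem [14, Thm. 16.1], with $N=n-1$. Suppose that the zeros of $\sum b_iz^{N-i}$ lie in a disc and that $g_0=1$. The theorem says that every zero of $\sum b_ig_iz^{N-i}$ is a point of that disc multiplied by $-z'$, where $z'$ is a zero of $C_N(z)=\sum\binom Nig_iz^{N-i}$.

Two kinds of multiplier occur in (21). For $g_i=1-2i/(s+\nu')$, the zeros of $C_N$ are $-1$ and $-1+2N/(s+\nu')$. For $g_i=(\gamma)_i$, one has

$$C_{i+1}=(z+\gamma+i)C_i-iz\,C_{i-1}.$$

If $|z+\gamma|>n+2\sqrt{n|z|}$, induction gives $|C_{i+1}/C_i|>\sqrt{n|z|}$ for $i<n$. So every zero of $C_N$ obeys $|z'+\gamma|\le n+2\sqrt{n|z'|}$.

Now fix a small $\delta>0$, let $|s|\ge7d/8$, and take $c$ sufficiently small. By (6), the zeros $\kappa_l^{-2}$ of $\sum b_iz^{N-i}$ are $\nu^{-2}(1+O(\delta))$. Insert $z^{N-i}$ in the sum in (21). Three applications of Szegő's theorem show that the zeros of the resulting polynomial satisfy

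$$\nu^2z=-s(s+2\nu)+O(\delta|s|^2).$$

If $M(s)=0$, then $z=1$ is such a zero, and so $(s+\nu)^2=O(\delta|s|^2)$. This contradicts $|s+\nu|\ge3|s|/7$ and proves (22).

We can now define the layer. Let $0=t_1<\dots<t_n$ and $\omega_l>0$ be the nodes and weights of the Gauss–Radau rule for $e^{-t}dt$ on $[0,\infty)$. The nodes are the zeros of $tL_{n-1}^{(1)}(t)$, so $t_n=\ell_{n-1}<4n$ [15]. The rule is exact through degree $2n-2$, and it underestimates the integral of a function whose derivative of order $2n-1$ is a nonnegative measure. Set $R=e^{t_n/(\alpha d)}$ and $t=\alpha d\ln(R/r)$, and define, for $1\le i\le2n-1$,

$$T_0=\Theta(-t)+\sum_l\omega_le^{t_l}\delta(t-t_l),\qquad T_i(t)=e^t\int_t^\infty\frac{(t'-t)^{i-1}}{(i-1)!}e^{-t'}T_0(t')\,dt'.\tag{23}$$

Then $T_i\ge0$ and $(1-\partial_t)T_i=T_{i-1}$. Each $T_i$ vanishes for $r<1$, and by exactness it equals $1$ for $r>R$. The underestimation property gives $T_{2n-1}\le1$. Thus $\chi=1-T_{2n-1}$ lies between $0$ and $1$, equals $1$ for $r<1$, and vanishes for $r>R$.

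By (22), $M(-d)<0$, and the real polynomial

$$A(z)=\sum_iA_iz^i=\frac{M(-(1-\alpha)d-\alpha dz)}{M(-d)}$$

has all its zeros in $\operatorname{Re}z<0$. Since $A(1)=1$, its coefficients are positive and sum to $1$. Hence

$$g_2=\sum_{i=0}^{2n-1}A_i\,T_{2n-1-i}\tag{24}$$

is a test function of range $R$. For $n=1$ it is a step plus a delta function at contact.

Because $\vartheta=-\alpha d\,\partial_t$, we have $g_2-1=-A(1-\partial_t)\chi=M(-d-\vartheta)\chi/|M(-d)|$. The adjoint of $\vartheta$ with respect to $d(r^d)$ is $-d-\vartheta$, so

$$L[f]=\frac\eta{|M(-d)|}\int_0^R\chi\;M(\vartheta)f\;d(r^d).\tag{25}$$

By (20), this shows that $H(k)\ge0$ for $k\le K=\kappa_n/R$. Note that $j_ne^{-Cn/d}\le K\le d$.

Taking $f=1$ in (25), and using $|M(0)/M(-d)|\le\alpha^{-2n}$, we see that $\sigma$ has mass at most $\eta e^{Cn}$. For $k\ge K$, the bound $|J_\mu|\le1$ in (4) then gives $|H(k)|\le e^{Cn}\phi/\Psi(K)$. So the layer is admissible at

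$$\phi=e^{-Cn}\,\Psi(j_n).\tag{26}$$

The same conclusion holds for any other measure on $[1,R]$ that has mass at most $\eta e^{Cn}$ and keeps $H\ge0$ on $[0,K]$. We use this freedom below to replace the layer by shells.

## V. Step Plus a Fixed Number of Delta Functions

We now prove (B), beginning with the lower bound. Given $X>2\ell_{n-1}$, we use case (ii) with $\alpha$ so close to $1/2$ that $R\le1+X/d$. For $n=1$ the layer is already a single shell, so let $n\ge2$.

In the variable $x=d\ln r$, the layer has bounded length, and the characteristic roots of $M(\vartheta)$ tend to real limits. Each real quadratic factor therefore has a positive solution on the layer, and $M(\vartheta)$ splits there into real first-order operators. By Rolle's theorem its kernel is an extended Chebyshev space, and the usual sign rule for the Hermite interpolation remainder applies [12].

Since $\sigma$ has infinite support, the Markov–Krein theorem gives a positive measure $\sigma'$, carried by $n-1$ interior points and $r=R$, with the same integrals as $\sigma$ on this kernel. The kernel contains a real power $r^s$ with $|s|<d$, so the mass changes by a bounded factor.

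For $k\le K$, the function $f=\Omega_\nu(kr)$ satisfies $M(\vartheta)f\ge0$. Let $Q$ in the kernel interpolate $f$ doubly at the interior nodes and simply at $R$. Then $f\le Q$ on $[1,R]$, and

$$\int f\,d\sigma\le\int Q\,d\sigma=\int Q\,d\sigma'=\int f\,d\sigma'.$$

Thus $H\ge0$ on $[0,K]$ is preserved, and $n$ shells achieve (26). If $m<n$, we apply the same argument with $m$ in place of $n$. By (6) and (8), this gives the lower bounds in (B).

For the upper bound, fix any $n\geq1$. Consider admissible test functions (3) for which $x=d\ln(r/R)$ stays bounded on the support of $\sigma$. Suppose that, along a sequence of dimensions, $\phi/\Psi(j_n)$ grows faster than every power of $d$. We will show that $\sigma$ must converge to a quadrature rule.

Put $y=kR$, $\zeta=(\nu^2-y^2)/d^2$ and $\Omega^\sharp=w\,\Omega_\nu/d$. The function $\varphi(x)=e^{\nu x/d}\Omega_\nu(ye^{x/d})$ solves

$$\varphi''=d^{-2}(\nu^2-y^2e^{2x/d})\varphi,\qquad\varphi(0)=\Omega_\nu(y),\quad\varphi'(0)=\Omega^\sharp(y).$$

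The fundamental solutions of this equation are entire in $\zeta$. They converge locally uniformly to $\cosh\xi x$ and $\xi^{-1}\sinh\xi x$, where $\xi^2=\zeta$. Also $\Omega_{\nu+1}=d\,y^{-2}(\nu\Omega_\nu-d\,\Omega^\sharp)$. With $W=\int d\sigma+\eta R^d$, we may therefore write

$$H=W\big[E(\zeta)\,\Omega_\nu(y)+F(\zeta)\,\Omega^\sharp(y)\big].\tag{27}$$

Pass to a subsequence along which $e^{-x/2}\sigma/W\to\tau$ weakly and $\eta R^d/W\to\theta$. These limits are not both zero. Then $E$ and $F$ converge locally uniformly in $|\zeta|<1/4$ to analytic functions $E_\infty$ and $F_\infty$, with

$$G(\xi):=E_\infty(\xi^2)+\xi F_\infty(\xi^2)=\int e^{\xi x}d\tau-\theta\int_{-\infty}^0e^{\xi x}e^{x/2}dx.\tag{28}$$

For $y\le j_nd^{1/d}$ we have $|\Omega_\nu|+|\Omega^\sharp|\ge d^{-C}2^{-d}/\Psi(j_n)$. This follows from (5) when $y\ge\nu$, and from $\Omega_\nu(y)\ge\Omega_\nu(\nu)$ otherwise. So, after dividing the inequality $H\ge-1$ by $W(|\Omega_\nu|+|\Omega^\sharp|)$, its right side vanishes faster than every power of $d$. We use it at three sets of points.

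1. At $y=j_1,\dots,j_n$ it gives $(-1)^lF\ge0$, up to this negligible error.

2. Let $y_l\in(j_l,j_{l+1})$ solve $w=d/\ln d$, for $0\le l\le n$. At these points it gives $(-1)^l(E+F/\ln d)\ge0$, up to the same error. By (7), $y_l\le j_ld^{1/d}$ for $l\ge1$. Also $y_0<\nu$, because $w(\nu)=O(d^{2/3})$.

3. At fixed $\xi\in(0,1/2)$, Debye's asymptotic formula [10] gives $w/d\to\xi$. Hence $G(\xi)\ge0$. The same limit and the monotonicity of $w$ show that $y_0/\nu\to1$.

In each of the first two sets, the values of $\zeta$ tend to $0$ and are separated by at least $d^{-C}$. Divided differences over consecutive points therefore inherit the alternating signs, up to negligible errors, and converge to Taylor coefficients at $0$. A coefficient that is the limit of two adjacent divided differences must vanish. We conclude that

$$E_\infty=O(\zeta^n),\qquad F_\infty=O(\zeta^{n-1}),\qquad F_\infty^{(n-1)}(0)\le0.$$

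Since $G\ge0$ for small positive $\xi$, it follows that $G=O(\xi^{2n})$ and $G^{(2n)}(0)\ge0$. In particular $G(0)=0$, which forces $\theta>0$. In the variable $t=-x/2$, Eq. (28) now says that

$$\int Q(t)\,d\tau\ge2\theta\int_0^\infty Q(t)e^{-t}dt\tag{29}$$

for every polynomial $Q$ of degree $2n$ with positive leading coefficient.

If the test functions have at most $n$ shells, then $\tau$ has at most $n$ atoms, and a square vanishing at them violates (29).

If instead they have range $1+X/d$ with $X<2\ell_n$, we write them in the form (3) with $R=1+X/d$. Then $\tau$ is carried by $0\le t\le X/2$. Take $Q=t(t-X/2)P^2$, where $P=L_n^{(1)}(t)/(t-\ell_n)$. The left side of (29) is nonpositive. By orthogonality, the integral on the right equals $(\ell_n-X/2)\int_0^\infty tP^2e^{-t}dt>0$, and we again have a contradiction.

In both situations, therefore, $\phi\le d^{O(1)}\Psi(j_n)$. This completes the proof of (B).

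Since $\ell_1=2$, the coefficient $2.12497\ldots$ in (2) is optimal for every layer with $X<4$. This covers the gaps $1.81/d$ and $2.77/d$ reported in Ref. [1]. Past $X=4$ the coefficient jumps to $4^{-1/3}a_2/\ln2=3.715\ldots$.

For $n=2$ our measure has one interior shell and one at the step. Rescaling lengths to put the inner shell at contact only raises $\phi$, and it produces a member of the two-delta family of Ref. [1]. That family therefore already achieves the larger coefficient. The optimization in Ref. [1] imposed $S(0)=0$, which we do not.

## VI. Step Plus a Growing Number of Delta Functions

It remains to prove (C). For the lower bound we show that, in case (i), the layer can be replaced by $Cn$ shells.

Use $x=d\ln r$, so that the layer lies in $[0,32n]$. For $k\le K$, put

$$f(x)=\Omega_\nu(ke^{x/d}),\qquad\tilde M(s)=\frac{M(ds)}{|M(-d)|},\qquad U=\tilde M(\partial_x)f.$$

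By (25), $H(k)\ge\eta e^{-n}\int_{-n}^0U\,dx$. We claim that, with $x$ complex on the left,

$$\max_{|x|\le64n}|U|\le e^{Cn}\int_{-n}^0U\,dx.\tag{30}$$

Up to a constant, $U$ is the product of the two factors in (20). For each factor we find a point $x_0$ with $|x_0|\le8n$ at which its modulus is at least $e^{-Cn}$ times its maximum on $|x|\le64n$.

The second factor is a polynomial of degree less than $n$ in $e^{2x/d}-1$. By Bernstein's growth inequality, we may take a point where it is largest on $|x|\le n$.

The first factor is $v=d\,f'+\nu'f$. Since $f$ solves a second-order equation with bounded coefficients, $|f|+|f'|$ varies by at most a factor $e^{Cn}$ on the disc. It thus suffices to find $x_0$ with $|v|\ge cd(|f|+|f'|)$. If $w(k)/d\notin[-\frac12,-\frac18]$, then $x_0=0$ works. Otherwise $k>\nu$, and (7) shows that $f$ has a zero $x_0\in[0,8]$, which works.

We now use Cartan's minimum modulus theorem [19, Ch. I, Thm. 11]. It states that if $|h(x_0)|=1$ and $|h|\le A$ on a disc of radius $2e\varrho$ about $x_0$, then $|h|\ge A^{-C(\delta)}$ on the concentric disc of radius $\varrho$, outside discs of total radius $\delta\varrho$. Apply it to both factors with $\varrho=9n$ and a small fixed $\delta$. Both are then within $e^{Cn}$ of their maxima on at least half of $[-n,0]$, which proves (30).

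Let $\mathcal V$ be the kernel of $\partial_x^N\tilde M(\partial_x)$. It contains the constants and has dimension $N+2n-1$. By Carathéodory's theorem, some positive measure $\sigma'$ on the layer, with at most this many atoms, has the same integrals on $\mathcal V$ as $\sigma$.

Let $U_N$ be the Taylor polynomial of $U$ of degree $N-1$. On the layer, $|U-U_N|\le2^{1-N}\max_{|x|\le64n}|U|$. Let $h$ solve $\tilde M(\partial_x)h=U-U_N$ with zero initial data, so that $f-h\in\mathcal V$. The roots of $\tilde M$ lie in the unit disc, and its leading coefficient is at least $4^{-n}$. Its Cauchy kernel, a convolution of $2n-1$ exponentials, is therefore bounded by $4^ne^{2x}$. Using (30) and the mass bound for $\sigma$, we find

$$\Big|\int f\,d(\sigma'-\sigma)\Big|=\Big|\int h\,d(\sigma'-\sigma)\Big|\le e^{Cn}2^{-N}H(k).$$

If $N$ is a sufficiently large multiple of $n$, the condition $H\ge0$ on $[0,K]$ survives. Hence (26) is achieved with $C_1n$ shells, for an absolute constant $C_1$.

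By (6) and (8), the logarithm of (26) exceeds $D\ln(e/8)$ by at least $c'n^{2/3}d^{1/3}-Cn-C\ln d$. The first term dominates when $n\le cd$ with $c$ small. For $m\ge C_1$ we take $n=\lfloor\min(m/C_1,cd)\rfloor$, and for smaller $m$ we use the single shell given by $n=1$. This proves the lower bound in (11).

For the upper bound we may assume $m\le cd$, since otherwise $\phi\le1$ suffices. Take any admissible test function with $m$ shells. We show first that $H$ is small on a window of wavenumbers, and then that this forces $\eta$ to be small.

Put $\mu=\nu+2$, $N=2m+1$, $K'=j_{\mu,N}+2m$ and $K=K'(1-16N/d)^{-1/2}$. We need a theorem of Cohn and de Courcy-Ireland [16, Prop. 3.1], in the form given in Ref. [17, Thm. 3.1]. For every $l\ge0$, the function

$$\Phi_l(y)=\frac{\Omega_\mu(y)}{\prod_{i\le l}(1-y^2/j_{\mu,i}^2)}$$

is a nonnegative mixture of the functions $\Omega_\mu(sy)$ with $0\le s\le1$.

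Let $\Pi(t)=\prod_i(1-t/r_i^2)$ and $P(t)=(1-t/R^2)\,\Pi(t)^2$. All zeros of $P$ are at least $1$, so $(-1)^iP^{(i)}\ge0$ on $[0,1]$. Following an idea of Cohn and Kumar [18], we expand $P$ by Newton's formula at the nodes $t_N,\dots,t_1,0$, where $t_i=j_{\mu,i}^2/K^2\le1$. This gives $P=\sum_{l=0}^Nc_l\prod_{l<i\le N}(1-t/t_i)$ with $c_l\ge0$. Hence

$$F(r):=\Phi_N(Kr)P(r^2)=\sum_lc_l\Phi_l(Kr)=\int_0^K\Omega_\mu(kr)\,d\pi(k)\tag{31}$$

for a probability measure $\pi$. Comparing coefficients of $r^2$ yields

$$\int\Big(1-\frac{k^2}{K^2}\Big)d\pi\le4(\mu+1)\sum_{i\le N}j_{\mu,i}^{-2}\le\frac{8N}d.$$

By Markov's inequality, $\pi$ gives mass at least $1/2$ to $[K',K]$.

The function $f=F+rF'/d$ vanishes at every shell, and $\int_0^Rf\,d(r^d)=R^dF(R)=0$. So $L[f]=0$. We also have the identities

$$\Omega_{\nu+2}(y)=\int_0^1\Omega_{\nu+1}(sy)\,d(s^{d+2}),\qquad(1+\vartheta/d)\,\Omega_{\nu+1}=\Omega_\nu.$$

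With (31), they turn $L[f]=0$ into $\int\!\int_0^1S(sk)\,d(s^{d+2})\,d\pi(k)=1$. Since $S\ge0$, this implies $\int_0^{K'}S\,d(k^{d+2})\le2K^{d+2}$. Using $|H|\le S+1$, we obtain

$$\int_I|H|\,dk\le e^{Cm},\qquad I=[j_{\mu,N},K'].\tag{32}$$

Next we isolate $\eta$ by three operations on $g_2-1$. Multiplication by $\Pi(r^2)$ removes the shells and leaves $-\Pi(r^2)\Theta(R-r)$. The operator $\prod_{l=1}^m(1-\vartheta/2l)$ turns this into $-\Theta(R-r)$ plus derivatives of $\delta(r-R)$ of order less than $m$. Multiplication by $(1-r^2/R^2)^m$ removes the latter.

Put $\lambda=D+m$ and $\Delta=\partial_k^2+(d-1)k^{-1}\partial_k$. Taking Fourier transforms and using Sonine's integral, we get

$$\mathcal PH=-\eta R^d\,m!\,\Gamma(D+1)\Big(\frac2{kR}\Big)^\lambda J_\lambda(kR),\tag{33}$$

where

$$\mathcal P=\Big(1+\frac\Delta{R^2}\Big)^m\prod_{l=1}^m\Big(1+\frac{d+k\partial_k}{2l}\Big)\prod_{i=1}^m\Big(1+\frac\Delta{r_i^2}\Big)$$

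has order $5m$. Let $k_0\ge\lambda+1$ be the midpoint of $I$. We integrate (33) over $I$ against

$$\psi(k)=\big[1-(k-k_0)^2/m^2\big]^{5m}J_\lambda(kR).$$

Integration by parts moves $\mathcal P$ onto $\psi$ with no boundary terms. Within complex distance $m/R$ of $I$, we have $|\psi|\le e^{Cm}$ and $|k|\asymp d$. We apply Cauchy's estimate $5m$ times, shrinking this neighborhood by $1/(5R)$ each time. The formal adjoint then satisfies $|\mathcal P^*\psi|\le(CR)^{5m}d^m/m!$ on $I$.

On the right side of (33) the integrand has one sign. Bessel's equation has bounded coefficients beyond $\lambda$, so (5) gives

$$\int_{k_0}^{k_0+1/(2R)}J_\lambda(kR)^2dk\ge c\,d^{-2}R^{-3}.$$

Combining these two estimates with (32), we find

$$\eta\,R^{D-6m-3}\;m!\;\Gamma(D+1)\,(2/K')^{D+m}\le d^2\,(Cd)^m/m!\,.$$

The power of $R$ is at least $1$, and $\Psi(K')\le e^{2m}\Psi(j_{\mu,N})$. Therefore

$$\phi_m\le d^2\,(Cd/m)^{2m}\,\Psi(j_{\nu+2,\,2m+1}).\tag{34}$$

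Since $m\ln(Cd/m)\le C'm^{2/3}d^{1/3}$, Eqs. (6) and (8) give the upper bound in (11). This completes the proof of (C).

## VII. Conclusions and Open Questions

The conjecture of Ref. [1] is true, wherever the shells are placed. Since $\phi_m$ is nondecreasing in $m$, Eq. (11) shows that the exponent $0.77865\ldots$ persists exactly when $m=o(d)$. Any fixed positive ratio $m/d$ improves it. When $m/d\to\infty$, the explicit shells (12) and (13) reach the optimal exponent $0.60440\ldots$, so a step plus delta functions is enough to exhaust the linear program at exponential order.

Several questions remain. We do not know the exact exponent at a fixed ratio $m/d$, nor whether a bounded ratio can already be optimal. For fixed $m$ and unrestricted radii, Eqs. (10) and (34) place the coefficient of $(d/4)^{1/3}$ in $\ln\phi_m$ between $a_m$ and $a_{2m+1}$. Its exact value is open.

The most important question is realizability. By Ref. [8], test functions sufficiently close to the optimal exponent cannot come from packings. That result does not exclude the thin layers of Section IV, and realizing any of them at the density (26) would improve Minkowski's bound exponentially.
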